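# A SHORT PROOF OF THE FEINSTEIN–SOMERSET THEOREM ON IDEAL SPACES

Claude

*Autonomous unpublished manuscript*

**Abstract** Feinstein and Somerset proved that spectral synthesis is necessary and sufficient for the topology $\tau_r$ on the closed ideals of a uniform algebra to be Hausdorff. This note derives both implications directly from the definitions, assuming only elementary Gelfand theory and the existence of the Shilov boundary. A short proof is also given of their identification of $\tau_r$ for $C^1[0,1]$.

*Mathematics Subject Classification 46H10, 46J10*

## Introduction

Building on ideas of Beckhoff [1], [2], Somerset [9] defined a compact topology $\tau_r$ on the set $Id(A)$ of closed, two-sided ideals of a unital Banach algebra $A$. Feinstein and Somerset then showed that the uniform algebras for which $\tau_r$ is Hausdorff are exactly those with spectral synthesis [3; 1.2]. Our main aim is a simpler proof of that theorem.

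The proof in [3] quotes the sufficiency of spectral synthesis from [9]. For the necessity it constructs a net with two limits. This involves a shrinking net of neighbourhoods of a closed set, a net of p-sets inside each neighbourhood, and the iterated limit theorem. The estimates rest on a norm-preserving interpolation theorem for p-sets and on the density of the p-points in the Shilov boundary. The only later proof known to us, that of the more general result [5; 1.9], uses the same diagonal construction.

We keep from [3] the pair of ideals to be compared, and the idea of approaching them through sets on which functions peak. The simplification comes from fixing neighbourhoods of the two ideals first. These specify finitely many functions, and hence a single open subset of the Shilov boundary. The ideal of any large enough peak set in that open set lies in both neighbourhoods. No iterated limit is taken, and p-sets, p-points and the interpolation theorem are not needed. For the converse we write down two disjoint open sets. Section 2, which is independent of Section 1, treats the companion theorem on $C^1[0,1]$ [3; 2.3]. The example in [3; 1.5] is a separate matter and is not revisited.

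Here are the definitions. The topology $\tau_u$ is the coarsest one making $K\mapsto\Vert a+K\Vert$ upper semi-continuous on $Id(A)$ for each $a\in A$. By scaling, it has a base consisting of the sets
$$U(a_1,\dots,a_n)=\{K\in Id(A):\Vert a_j+K\Vert<1\ \ (1\le j\le n)\}.$$
A net $(K_\alpha)$ has the *normality property* with respect to $I\in Id(A)$ when $\liminf\Vert a+K_\alpha\Vert>0$ for every $a\in A\setminus I$. A subset of $Id(A)$ is $\tau_n$-closed if it contains $I$ whenever it contains such a net. Finally, $\tau_r$ is the join of $\tau_u$ and $\tau_n$.

Two facts about $\tau_n$ will be used. The sets in the second are of the kind studied in [2], and Section 1 requires only the case in which $S$ is a singleton.

**Lemma 0.1** *(i) A net with the normality property with respect to $I$ converges to $I$ $(\tau_n)$.*

*(ii) If $S\subseteq A$ is norm-compact, then $V(S)=\{K\in Id(A):K\cap S=\emptyset\}$ is $\tau_n$-open.*

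**Proof.** (i) Otherwise some subnet lies in a $\tau_n$-closed set which omits $I$. This is impossible, since subnets inherit the normality property.

(ii) Let $(K_\alpha)$ have the normality property with respect to $I$, and suppose that $s_\alpha\in K_\alpha\cap S$ for each $\alpha$. A cluster point $s\in S$ of $(s_\alpha)$ satisfies $\liminf\Vert s+K_\alpha\Vert=0$, so $s\in I$. Thus the complement of $V(S)$ is $\tau_n$-closed. Q.E.D.

## 1. Uniform algebras

This section contains the proof of the main theorem. It is preceded by two classical lemmas, whose proofs are given in full.

Let $A$ be a uniform algebra, regarded as an algebra of functions on its maximal ideal space $Max(A)$. Let $\Gamma$ be the Shilov boundary, that is, the smallest closed set on which $|f|$ attains the value $\Vert f\Vert$ for every $f\in A$. For a closed set $E\subseteq Max(A)$, put
$$I(E)=\{f\in A:f=0\text{ on }E\},\qquad J(E)=\{f\in A:f=0\text{ near }E\text{ in }Max(A)\}.$$
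The algebra has *spectral synthesis* if $\overline{J(E)}=I(E)$ for all such $E$. (For $E=\emptyset$ this is automatic.) When $E\subseteq\Gamma$, we also put
$$L(E)=\overline{\{f\in A:f=0\text{ on a neighbourhood of }E\text{ in }\Gamma\}},$$
so that $J(E)\subseteq L(E)\subseteq I(E)$. Note that if every member of $K\in Id(A)$ vanishes at $x$, then
$$|f(x)|\le\Vert f+K\Vert\qquad(f\in A).\tag{1}$$

We take peak sets relative to $\Gamma$. Thus $P\subseteq\Gamma$, possibly empty, is a *peak set* if some $h\in A$ *peaks on* $P$, meaning that $h=1$ on $P$ and $|h|<1$ on $\Gamma\setminus P$. The next lemma is standard, compare [7; II.12]. The square-root device in its proof goes back, we believe, to H. S. Bear.

**Lemma 1.1** *(i) If $P$ and $Q$ are peak sets, then so is $P\cup Q$.*

*(ii) Every non-empty open subset $O$ of $\Gamma$ contains a non-empty peak set.*

*(iii) If $a\in A$ and $|a|<1$ on the peak set $P$, then $\Vert a+I(P)\Vert<1$.*

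**Proof.** (i) Let $g$ and $h$ peak on $P$ and $Q$. The binomial series for $\sqrt{1-z}$ converges absolutely for $|z|\le1$, so $u=\sqrt{1-g}\,\sqrt{1-h}$ belongs to $A$. It vanishes on $P\cup Q$. Elsewhere on $\Gamma$ both factors are non-zero, with arguments in $(-\pi/4,\pi/4)$, so $\operatorname{Re}u>0$. Hence $e^{-u}$ peaks on $P\cup Q$.

(ii) By the minimality of $\Gamma$, some $f\in A$ of norm $1$ has $|f|<1$ on $\Gamma\setminus O$. After multiplication by a unimodular constant, $f$ takes the value $1$ in $O$. Then $(1+f)/2$ peaks on $\{x\in\Gamma:f(x)=1\}\subseteq O$.

(iii) Let $h$ peak on $P$. Then $h^m\to0$ uniformly on the compact set $\{x\in\Gamma:|a(x)|\ge1\}$, so $|ah^m|<1$ throughout $\Gamma$ for large $m$. Since $a-ah^m\in I(P)$, this suffices. Q.E.D.

The second lemma is due to Wilken [11]. The argument is Mortini's [8], as presented in [4; Theorem 2].

**Lemma 1.2** *Suppose that $L(\{y\})=I(\{y\})$ for all $y\in\Gamma$. If $C\subseteq\Gamma$ is closed and $x\in Max(A)\setminus C$, then some $u\in I(C)$ has $u(x)\ne0$. Consequently $\Gamma=Max(A)$.*

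**Proof.** Let $y\in C$. Some member of $I(\{y\})=L(\{y\})$ is non-zero at $x$, so there is $u_y\in A$ which vanishes near $y$ in $\Gamma$ and has $u_y(x)\ne0$. By compactness, a finite product $u$ of the $u_y$ vanishes on $C$, and $u(x)\neq0$. For the last assertion take $C=\Gamma$, and note that $I(\Gamma)=\{0\}$. Q.E.D.

**Theorem 1.3** (Feinstein–Somerset) *A uniform algebra $A$ has spectral synthesis if and only if $(Id(A),\tau_r)$ is a Hausdorff space.*

**Proof.** Let $E\subseteq\Gamma$ be closed. We show first that any two basic $\tau_r$-neighbourhoods
$$U(a_1,\dots,a_m)\cap V\ \text{ of }L(E),\qquad U(a_{m+1},\dots,a_n)\cap W\ \text{ of }I(E)$$
must meet. Here $V$ and $W$ are $\tau_n$-open. Both ideals vanish on $E$, so by (1) the open subset
$$N=\{x\in\Gamma:|a_j(x)|<1\ \ (1\le j\le n)\}$$
of $\Gamma$ contains $E$. By Lemma 1.1(i) the peak sets $P\subseteq N$ are directed by inclusion. By Lemma 1.1(iii) the whole net $(I(P))_P$ lies in $U(a_1,\dots,a_n)$.

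Let $f\in A\setminus L(E)$. Then the open set $\{x\in N:f(x)\ne0\}$ is non-empty, so by Lemma 1.1(ii) it contains a non-empty peak set $P_0$. Fixing $x\in P_0$, we have
$$\Vert f+I(P)\Vert\ge|f(x)|>0\qquad(P\supseteq P_0).$$
Thus the net has the normality property with respect to $L(E)$, and therefore with respect to the larger ideal $I(E)$. By Lemma 0.1(i) it is eventually in $V\cap W$. So the two neighbourhoods meet.

If $\tau_r$ is Hausdorff, it follows that $L(E)=I(E)$ for every closed $E\subseteq\Gamma$. Lemma 1.2 then gives $\Gamma=Max(A)$, so $L(E)=\overline{J(E)}$, and $A$ has spectral synthesis.

Conversely, suppose that $A$ has spectral synthesis. Since $J(\{y\})\subseteq L(\{y\})$ for $y\in\Gamma$, Lemma 1.2 applies, and $\Gamma=Max(A)$. Take distinct closed ideals $I_1$ and $I_2$, say with $I_1\not\subseteq I_2$, and let $E$ be the set of common zeros of $I_1$. As $I_1\subseteq I(E)=\overline{J(E)}$, there exists $g\in J(E)\setminus I_2$. The closed support $C$ of $g$ misses $E$, so by Lemma 1.2 no maximal ideal contains both $I_1$ and $I(C)$. Hence $1=e+u$ with $e\in I_1$ and $u\in I(C)$, and so $g=eg$. The inequality
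$$\Vert g+K\Vert\le\Vert e+K\Vert\,\Vert g+K\Vert$$
now shows that every $K\in U(e)$ contains $g$. Thus $U(e)$ and $V(\{g\})$ are disjoint $\tau_r$-neighbourhoods of $I_1$ and $I_2$. Q.E.D.

For the disc algebra, for instance, $L(\{1\})=\{0\}$. So the zero ideal and the maximal ideal at $1$ have no disjoint neighbourhoods.

## 2. The Banach algebra $C^1[0,1]$

In this section the sets $U(a_1,\dots,a_n)$ and $V(S)$ are used to identify $\tau_r$ for $A=C^1[0,1]$, normed by $\Vert f\Vert=\Vert f\Vert_\infty+\Vert f'\Vert_\infty$. In contrast with [3], no upper estimate for a quotient norm is required, nor is the uniqueness theorem [9; 2.11].

For $K\in Id(A)$, let $C(K)$ be the set of common zeros of $K$. Let $E(K)$ be the set of $x\in C(K)$ such that $f'(x)=0$ for all $f\in K$. Like [3], we start from the classical description of the closed ideals, a special case of Whitney's theorem [10]:
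$$K=\{f\in A:f=0\text{ on }C(K),\ f'=0\text{ on }E(K)\}.\tag{2}$$
Following [3], put
$$D(K)=\{(x,y)\in C(K)^2:x\ne y\text{ or }x\in E(K)\}.$$
For $f\in A$, define a continuous function on $[0,1]^2$ by
$$\tilde f(x,y)=|f(x)|+\Big|\int_0^1f'(y+t(x-y))\,dt\Big|.$$
The integral is the difference quotient of $f$ when $x\ne y$, and is $f'(x)$ when $x=y$. So $D(K)$ is the set of common zeros of the functions $\tilde f$ $(f\in K)$, and in particular is closed. Since $f\mapsto\tilde f(x,y)$ is a semi-norm dominated by the norm,
$$\tilde f(x,y)\le\Vert f+K\Vert\qquad(f\in A,\ (x,y)\in D(K)).\tag{3}$$

The Fell topology on the closed subsets of a compact Hausdorff space is generated by the conditions "misses $T$", for $T$ compact, and "meets $O$", for $O$ open. It is Hausdorff [6]. Let $\tau$ be the coarsest topology on $Id(A)$ for which the maps $C$ and $D$ are Fell-continuous. This is the topology called $\tau$ in [3]. By (2) the pair $(C(K),D(K))$ determines $K$, so $\tau$ is Hausdorff.

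The next lemma is [9; 2.3]. We include a proof for completeness.

**Lemma 2.1** *The topology $\tau_r$ is compact.*

**Proof.** Let $(K_\alpha)$ be a universal net. Then $\sigma(a)=\lim\Vert a+K_\alpha\Vert$ defines an algebra semi-norm dominated by the norm, so $I=\ker\sigma$ is a closed ideal and $\sigma(a)\le\Vert a+I\Vert$. This inequality gives $K_\alpha\to I$ $(\tau_u)$, while Lemma 0.1(i) gives $K_\alpha\to I$ $(\tau_n)$. Q.E.D.

**Theorem 2.2** (Feinstein–Somerset) *For $A=C^1[0,1]$ we have $\tau_r=\tau$. In particular $(Id(A),\tau_r)$ is compact and Hausdorff.*

**Proof.** Since $\tau_r$ is compact and $\tau$ is Hausdorff, it is enough to show that $C$ and $D$ are $\tau_r$-continuous at each $I\in Id(A)$.

Suppose that $D(I)$ misses a compact set $T$. By compactness and scaling there are $f_1,\dots,f_n\in I$ with $\max_j\tilde f_j>1$ on $T$. By (3), $D(K)$ misses $T$ for all $K$ in the neighbourhood $U(f_1,\dots,f_n)$ of $I$. The same argument applies to $C$, with $|f_j|$ in place of $\tilde f_j$.

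Now let $x\in C(I)$, and let $O$ be an open neighbourhood of $x$. Choose $g\in A$ with closed support in $O$ and $g(x)=1$. Then $g\notin I$, whereas (2) shows that $g\in K$ whenever $C(K)$ misses $O$. So $C(K)$ meets $O$ for all $K$ in the neighbourhood $V(\{g\})$ of $I$.

Let $(x,y)\in D(I)$ with $x\neq y$, and let $O$ and $O'$ be disjoint open neighbourhoods of $x$ and $y$. Applying the last paragraph twice, we see that $D(K)$ meets $O\times O'$ for all $K$ near $I$.

Finally, let $(x,x)\in D(I)$. With $O$ and $g$ as before, put
$$g_s(t)=(t-s)g(t),\qquad S=\{g_s:s\in[0,1]\}.$$
The set $S$ is compact, and it misses $I$ because $g_s(x)=x-s$ and $g_x'(x)=1$. If $D(K)$ misses $O\times O$, then $E(K)$ misses $O$ and $C(K)\cap O\subseteq\{s\}$ for some $s\in[0,1]$. In that case $g_s\in K$ by (2). So $D(K)$ meets $O\times O$ for all $K$ in the neighbourhood $V(S)$ of $I$. Q.E.D.

**Remark.** The proof of Theorem 1.3 also yields the unital case of [5; 1.9]. There $A$ is a Banach function algebra, and the hypothesis provides a constant $k$ with the following property. Every non-empty open $N\subseteq\Gamma$ contains an increasing net of compact sets $P$, with union dense in $N$, such that $\Vert f+I(P)\Vert\le k\sup_P|f|$ for all $f\in A$. To adapt the proof, write $a_j=b_j+c_j$ with $b_j\in I(E)$ and $\Vert c_j\Vert<1$, and take
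$$N=\{x\in\Gamma:k|b_j(x)|<1-\Vert c_j\Vert\ \ (1\le j\le n)\}.$$
The given net then takes the place of the peak sets, and the rest of the argument is the same.
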